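# Local weights in union-closed families: Wójcik's conjecture and Frankl's conjecture for treewidth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum average set size of a union-closed family with an $n$-element universe, and find all extremal families. This proves a 1992 conjecture of Wójcik, previously known only for $n\le10$ and asymptotically. We also prove Frankl's conjecture for graphs of treewidth at most three, answering a question of Bruhn, Charbit, Schaudt and Telle. Finally, we show that their question about regular graphs is equivalent to the full conjecture. No computer calculation is used.

## 1. Introduction

All families are finite and all logarithms are to base 2. Write $\|\mathcal F\|=\sum_{A\in\mathcal F}|A|$. The *universe* of $\mathcal F$ is the union of its members.

Frankl's conjecture says that a union-closed family with a nonempty member has an *abundant* element, meaning one that lies in at least half of the members. It remains open. Gilmer's entropy method [7] currently gives a proportion of about $0.3829$ [9].

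Our starting point is the method of Poonen [11] and Morris [10]. Fix a small set $V$ and split the family into *fibres* according to the part of each member outside $V$. Then show that a signed sum of weights is nonnegative on every fibre, because the large sets pay for the small ones. Morris used this to find configurations of 3-sets and 4-sets that force an abundant element. We treat two problems that he does not consider.

### Wójcik's conjecture

The first problem asks for the best fibre inequality when $V$ is a single member. Let $s_n$ be the minimum of $\|\mathcal F\|/(n|\mathcal F|)$ over union-closed families with universe $[n]$. For $0\le k<n$, put
$$\mathcal W_{n,k}=2^{[k]}\cup\{[n]\}.$$
Wójcik [15] conjectured that the minimum is attained by $\mathcal W_{n,k}$ with $k=\lfloor\log n\rfloor$ or $k=\lceil\log n\rceil$, and verified this for $n\le10$ (see [1, Conjecture 2]). The best general result is due to Balla [1], who proved $s_n\ge(\log n)/(2n)$ and hence $s_n\sim(\log n)/(2n)$.

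**Theorem 1.** *Let $n\ge1$, and let $k$ be the least nonnegative integer with $n\le 2^k+k/2+1$. Then*
$$s_n=\frac{k2^{k-1}+n}{n(2^k+1)}.$$
*For $n\ge3$, the extremal families, up to relabelling, are $\mathcal W_{n,k}$ and, when $n=2^k+k/2+1$, also $\mathcal W_{n,k+1}$.*

For $n\ge3$ we have $2^{k-1}<n<2^{k+1}$, and $n>2^k$ in the case of a tie. So Theorem 1 proves Wójcik's conjecture.

Ellis, Ivan and Leader [6] constructed families whose smallest set has size $n$ and in which every element of that set lies in only a proportion $(1+o(1))(\log n)/(2n)$ of the members. We obtain the exact constant.

**Corollary 2.** *If a union-closed family has a member $S$ of size $n\ge1$, then some element of $S$ lies in at least a proportion $(k2^{k-1}+n)/(n(2^k+1))$ of the members, with $k$ as above. This constant is best possible for every $n$, even when $S$ is the unique smallest nonempty member.*

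### The graph formulation

A vertex of a graph is *rare* if it belongs to at most half of the maximal stable sets. Bruhn, Charbit, Schaudt and Telle [3] showed that Frankl's conjecture is equivalent to the following statement: in every bipartite graph with an edge, each class contains a rare vertex.

They proved this for chordal bipartite graphs, subcubic graphs, bipartitioned circular interval graphs, and graphs of treewidth at most two. They asked whether it holds for planar graphs, regular graphs, or graphs of treewidth three. See [4] for a survey. I know of no earlier answer to any of these three questions.

**Theorem 3.** *In every bipartite graph with an edge and treewidth at most three, each class contains a rare vertex.*

**Theorem 4.** *Frankl's conjecture holds for all regular bipartite graphs if and only if it holds in general.*

The planar question is not settled here. Sections 2, 3 and 4 can be read independently.

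## 2. Proof of Wójcik's conjecture

We use two published results.

**Reimer's lemma** ([13]; see also [12, Section 1]). *If $\mathcal G\subseteq2^{[n]}$ is union-closed, there are an up-set $\mathcal U\subseteq 2^{[n]}$ and a bijection $A\mapsto U_A$ from $\mathcal G$ to $\mathcal U$ such that $A\subseteq U_A$ and the intervals $[A,U_A]=\{B:A\subseteq B\subseteq U_A\}$ are pairwise disjoint.*

**The edge-isoperimetric inequality** (see [8]). *Any $m\ge1$ vertices of a hypercube span at most $\frac12m\log m$ edges, with equality only for a subcube.*

Let $\ell$ be the piecewise linear function on $[1,\infty)$ that agrees with $\frac12x\log x$ at the powers of two. Its slope on $[2^j,2^{j+1}]$ is $(j+2)/2$, so
$$2\ell(x)=\max_{j\ge0}\big((j+2)x-2^{j+1}\big).$$
We have $\ell(x)\ge\frac12x\log x$, with equality only at powers of two. Also $2\ell(m)$ is an integer whenever $m$ is.

### 2.1. Consequences of Reimer's lemma

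Let $\mathcal G\subseteq2^{[n]}$ be union-closed with $m\ge1$ members. Put
$$d_A=n-|U_A|,\qquad e_A=|A|+d_A.$$
The interval $[A,U_A]$ has $2^{n-e_A}$ members. The complements of the sets $U_A$ form a down-set, which spans exactly $\sum d_A$ edges. Hence
$$\|\mathcal G\|=\sum e_A-\sum d_A,\qquad \sum2^{-e_A}\le1,\qquad \sum d_A\le\tfrac12m\log m\le\ell(m).\tag{1}$$

Since $2^u\ge u+1$ for every integer $u$, all integers $e,j$ satisfy $e\ge j+2-2^{j+1-e}$. Summing this and maximising over $j$ gives, for integers $e_1,\dots,e_M$ with $M\ge1$,
$$\sum2^{-e_i}\le1\ \Longrightarrow\ \sum e_i\ge2\ell(M),\qquad
\sum2^{-e_i}<1\ \Longrightarrow\ \sum e_i\ge2\ell(M)+1.\tag{2}$$

**Lemma 5.** *We have $\|\mathcal G\|\ge\ell(m)$, with equality only if $\mathcal G=2^J$ for some set $J$.*

The inequality also follows from the theorem of Balla, Bollobás and Eccles [2].

*Proof.* The inequality follows from (1) and (2).

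Suppose equality holds. Then $\sum d_A=\frac12m\log m=\ell(m)$. So $m=2^j$ for some $j$, and the down-set is $2^J$ with $|J|=j$. Also $\sum e_A=j2^j$. Since $\sum2^{-e_A}\le1$, strict convexity forces $e_A=j$ for all $A$.

Thus the intervals partition $2^{[n]}$, and $|A|=j-d_A=|U_A\cap J|$ for every $A$. Each $B\subseteq J$ lies in some interval, so $A\subseteq B\subseteq U_A\cap J$ for some $A\in\mathcal G$. This forces $B=A$. Hence $2^J\subseteq\mathcal G$, and the two families have the same size. ∎

### 2.2. Proof of Theorem 1

For $n\le2$, inspection gives $s_n=1/2$. Assume $n\ge3$, so that $k\ge1$. Let
$$t=\frac{\ell(2^k)+n}{2^k+1}$$
be the average set size in $\mathcal W_{n,k}$. Rearranging the inequalities that define $k$ gives $(k+1)/2<t\le(k+2)/2$. So $t$ lies between the slopes of $\ell$ on the two sides of $2^k$, and convexity gives
$$n+\ell(x)\ge t(x+1)\qquad(x\ge1).\tag{3}$$
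Equality holds only at $x=2^k$, unless $n=2^k+k/2+1$. In that case it holds exactly on $[2^k,2^{k+1}]$.

Let $\mathcal F$ be union-closed with universe $[n]$ and $m$ members. We must show that the signed sum $\sum_{A\in\mathcal F}(|A|-t)$ is nonnegative, and find when it vanishes. It is positive for $\mathcal F=\{[n]\}$, so assume $m\ge2$.

**Case 1: $\mathcal F\setminus\{[n]\}$ is union-closed.** Lemma 5 and (3) give
$$\|\mathcal F\|\ge n+\ell(m-1)\ge tm.$$
Their equality cases yield exactly the families listed in the theorem.

**Case 2: there are members $T,T'\ne[n]$ with $T\cup T'=[n]$.** We show that $\|\mathcal F\|>tm$.

*Suppose first that $n\le6$.* For $n=3,4,5,6$ we have $t=\frac43,\frac85,\frac95,2$ respectively. Let $J=\{i:\{i\}\in\mathcal F\}$. If $J=[n]$, the average size is at least $n/2>t$. Otherwise put $\mathcal W=2^J\cup\{[n]\}$. Then $\mathcal W\subseteq\mathcal F\cup\{\emptyset\}$, so
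$$\sum_{A\in\mathcal F}(|A|-t)\ge\sum_{A\in\mathcal W}(|A|-t)+\sum_{A\in\mathcal F\setminus\mathcal W}(|A|-t).$$
The first sum on the right is nonnegative by Case 1. Every member of $\mathcal F\setminus\mathcal W$ has size at least 2, and at least one of $T,T'$ is such a member. This settles $n\le5$. For $n=6$, the right side can vanish only if $|J|\le3$ and all members of $\mathcal F\setminus\mathcal W$ have size 2. Then $|T\cup T'|\le5$, a contradiction.

*Now let $n\ge7$*, and suppose that $\|\mathcal F\|\le tm$. Lemma 5 gives
$$\log m\le2t.\tag{4}$$

We may take $T$ to be maximal among the members other than $[n]$. Put $R=[n]\setminus T$. If a member $A$ meets $R$, then $A\cup T=[n]$, so $A\supseteq R$. The points of $R$ therefore lie in exactly the same members, which include $T'$ and $[n]$.

As in [1], we remove duplicate points: delete all but one point of $R$. This gives a union-closed family $\mathcal F'$ with $m$ members and a universe of size $n'=n-|R|+1$, and
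$$\|\mathcal F\|\ge\|\mathcal F'\|+2(n-n').$$

Apply Reimer's lemma to $\mathcal F'$ on its universe. The universe is mapped to itself. Since $|T|=n'-1$, injectivity forces $U_T=T$. Both of these members therefore have $e_A=n'$. The other $m-2\ge1$ members satisfy the strict hypothesis in (2). Hence
$$\|\mathcal F\|\ge2n+2\ell(m-2)+1-\sum_{A\in\mathcal F'}d_A.\tag{5}$$

Choose $j$ with $2^j<m\le2^{j+1}$. Then $\ell(m)\le\ell(m-2)+j+2$. If $m=2^{j+1}$, then $j+2=\log m+1$. Otherwise $j<\log m$, and (1) together with integrality gives $\sum d_A\le\ell(m)-\frac12$. In both cases
$$\sum d_A<\ell(m-2)+\log m+\tfrac32.$$
Substitute this in (5), then use (3) with $x=m-2$, and (4):
$$\|\mathcal F\|>2n+\ell(m-2)-\log m-\tfrac12\ge tm+n-3t-\tfrac12.$$
Finally, (3) with $x=8$ gives $3t\le4+n/3$, which is at most $n-\frac12$ for $n\ge7$. Thus $\|\mathcal F\|>tm$, a contradiction. ∎

### 2.3. Proof of Corollary 2

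The lower bound is the fibre argument, as in [15]. Each nonempty fibre
$$\{A\cap S:A\in\mathcal F,\ A\setminus S=R\}$$
is union-closed and contains $S$. Its average set size is therefore at least $ns_n$. So the average of $|A\cap S|$ over $\mathcal F$ is at least $ns_n$, as required.

For sharpness we use a variant of the construction in [6]. Let $Z=\binom Sk\times[q]$, regarded as disjoint from $S$. Take the following sets:

- $\emptyset$, $S$, and $Z\cup B$ for all $B\subseteq S$;
- $(Z\setminus\{(J,i)\})\cup B$ for all $(J,i)\in Z$ and $B\in2^J\cup\{S\}$.

They form a union-closed family. For large $q$, its unique smallest nonempty member is $S$. Only $2^n+2$ sets are of the first kind, and the average of $|A\cap S|$ over sets of the second kind is $ns_n$. By symmetry, the proportion of members containing any given element of $S$ tends to $s_n$ as $q\to\infty$. ∎

## 3. Treewidth three

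Let $G$ be bipartite with classes $X$ and $Y$, and put
$$\mathcal F=\{N(Y'):Y'\subseteq Y\}.$$
The map $M\mapsto X\setminus M$ is a bijection from the maximal stable sets to $\mathcal F$. Its inverse sends $A$ to $(X\setminus A)\cup\{y\in Y:N(y)\subseteq A\}$. So $x\in X$ is rare exactly when it is abundant in $\mathcal F$. By symmetry, it suffices to find an abundant element of $X$.

### 3.1. The weight lemma

We adapt the Poonen–Morris criterion in two ways. We test only traces that the graph permits; a related restriction of the fibres appears in [14]. We also discard coordinates that carry no extra information on sets of negative weight.

Let $P\subseteq Y$ and $Q\subseteq V=N(P)$. Give the elements of $Q$ nonnegative weights $w$, not all zero. For $B\subseteq Q$ put
$$K(B)=2w(B)-w(Q).$$
Call a nonempty family $\mathcal H\subseteq\{A\cap Q:A\in\mathcal F\}$ *admissible* if it is union-closed and is closed under union with $N(y)\cap Q$ for each $y\in P$. Every admissible family contains $Q$.

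**Lemma 6.** *The set $Q$ contains an abundant element if both of the following hold.*

1. *Every $A\in\mathcal F$ with $K(A\cap Q)<0$ is determined by $A\cap Q$ and $A\setminus V$.*
2. *Every admissible $\mathcal H$ satisfies $\sum_{B\in\mathcal H}K(B)\ge0$.*

*Proof.* Fix $R$ and consider the members $A$ with $A\setminus V=R$. If there are any, their traces on $Q$ form an admissible family. Each negative trace occurs exactly once, by condition 1. So the sum of $K(A\cap Q)$ over these members is nonnegative. Summing over $R$ gives
$$\sum_{x\in Q}w(x)\big(2|\{A\in\mathcal F:x\in A\}|-|\mathcal F|\big)\ge0.\qquad∎$$

Condition 1 is automatic when $Q=V$.

For the rest of this section, suppose that $G$ has an edge, has treewidth at most three, and has no abundant element in $X$. Choose such a $G$ with as few vertices as possible. It has no isolated vertices and no *twins* (distinct vertices with equal neighbourhoods), since deleting such a vertex would leave a smaller counterexample.

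### 3.2. Two forbidden configurations

The first is due to Bruhn, Charbit, Schaudt and Telle [3].

**Lemma 7.** *There are no $y\in Y$ and $x,x'\in N(y)$, possibly equal, with $N(N(y))\subseteq N(x)\cup N(x')$.*

*Proof.* Apply Lemma 6 with $P=\{y\}$, $Q=\{x,x'\}$ and unit weights. The only negative trace is $\emptyset$, and $Q$ pays for it. If $A=N(Y')$ misses $Q$, then $Y'$ misses $N(N(y))$, so $A$ misses $V$. This gives condition 1. ∎

In particular, every vertex of $Y$ has degree at least three.

**Lemma 8.** *There are no distinct $y,y'\in Y$ and 5-set $Q=\{x,p_1,p_2,p_3,p_4\}\subseteq X$ such that*

- *$N(x)=\{y,y'\}$;*
- *$N(y)\cap Q=\{x,p_1,p_2\}$ and $N(y')\cap Q=\{x,p_3,p_4\}$;*
- *for $A\in\mathcal F$ with $x\notin A$, the trace $A\cap Q$ determines $A\cap(N(y)\cup N(y'))$.*

*Proof.* Take $P=\{y,y'\}$ and unit weights, so $K(B)=2|B|-5$. A trace containing $x$ contains one of the two displayed triples, and so is positive. Thus condition 1 holds.

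Let $\mathcal H$ be admissible. We account for its negative members in three disjoint groups.

Pair each singleton $\{p_i\}\in\mathcal H$ with its union with the displayed triple that avoids $p_i$. These 4-sets are distinct, and each pair contributes $-3+3=0$.

Next, the members of size at least two that avoid $x$ contribute at least $-2$. This is clear if they include at most two 2-sets. If they include three, two of these intersect and generate a triple, giving at least $-3+1$. If they include at least four, these generate both a triple and $Q\setminus\{x\}$, giving at least $-6+1+3$.

Finally, $Q$ contributes $5$. If $\emptyset\in\mathcal H$, it contributes $-5$, but then both displayed triples belong to $\mathcal H$ and contribute $1$ each. So this group contributes at least $2$.

Thus condition 2 holds, and Lemma 6 gives a contradiction. ∎

### 3.3. Tripods

A *piece* is a nonempty vertex set $C$ such that $G[C]$ is connected and $\partial C=N(C)\setminus C$ has at most three vertices. These vertices are its *terminals*. A piece with no vertex in $Y$ is a single vertex of $X$. A piece with exactly one vertex $y\in Y$ is a *tripod* with *centre* $y$.

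**Lemma 9.** *A tripod $C$ with centre $y$ has exactly three terminals. To each terminal $a$ corresponds a neighbour $p_a$ of $y$, its* port*, as follows:*

- *if $a\in X$, then $p_a=a$;*
- *if $a\in Y$, then $p_a\in C$ and $N(p_a)=\{y,a\}$.*

*The three ports are distinct, and every other neighbour of $y$ is a leaf. No port has its neighbourhood contained in that of another port. The terminals are pairwise nonadjacent.*

*Proof.* Every vertex of $C\cap X$, and every terminal in $X$, is adjacent to $y$. For a terminal $a\in X$, put $p_a=a$. For a terminal $a\in Y$, choose any neighbour $p_a$ of $a$ in $C$. Then
$$N(N(y))\subseteq\{y\}\cup\bigcup_aN(p_a).$$
By Lemma 7, every such choice gives three distinct ports with incomparable neighbourhoods.

Hence there are three terminals, and no vertex of $C\cap X$ is adjacent to two of them. As $G$ has no twins, the ports are unique and any other vertex of $C\cap X$ is a leaf. Finally, if terminals $a\in X$ and $b\in Y$ were adjacent, then $N(p_b)=\{y,b\}\subseteq N(p_a)$, which is impossible. ∎

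Suppose that $a$ is a terminal of exactly two of the tripods under consideration, and that these are disjoint. The *block* $Q_a$ consists of their ports at $a$. We always weight blocks as follows:

- if $a\in X$, then $Q_a=\{a\}$ and $w(a)=2$;
- if $a\in Y$, then $Q_a$ has two elements, each of weight $1$.

Thus every block has weight $2$. If $Y'$ contains neither of the two centres, then $N(Y')$ either contains $Q_a$ or misses it.

**Lemma 10.** *Two disjoint tripods cannot have the same terminals.*

*Proof.* Let the centres be $y,y'$ and the terminals be $a,b,c$. Take $P=\{y,y'\}$ and $Q=V$. Weight the blocks as above, and give all other elements weight zero. Then $K(B)=2w(B)-6$.

If $Y'$ contains a centre, the trace of $N(Y')$ has weight at least $3$. Otherwise it is a union of blocks. So the only negative traces are $\emptyset$, with value $-6$, and the single blocks, with value $-2$.

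Suppose an admissible $\mathcal H$ contains $s$ single blocks. These and their pairwise unions contribute $-2s+2\binom s2\ge-2$, and $Q$ contributes $6$. So the sum is nonnegative unless $\mathcal H$ contains both $\emptyset$ and a single block, say $Q_a$. In that case it suffices to find a member other than $Q$ that meets all three blocks and has weight at least $4$.

Since $y,y'$ are not twins, we may assume $N(y)\ne Q$. If some terminal lies in $X$, take $N(y)$. Otherwise take $N(y)\cup Q_a$. Lemma 6 now gives a contradiction. ∎

### 3.4. Proof of Theorem 3

Take a perfect elimination ordering of a chordal supergraph of $G$ with clique number at most four (see [5]). Let $D_v$ be the component containing $v$ in the subgraph of $G$ induced by $v$ and the earlier vertices. Every vertex of $\partial D_v$ is a later neighbour of $v$ in the supergraph. So $D_v$ is a piece. Every component of $D_v-v$ equals $D_u$ for some earlier $u$.

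Each component of $G$ is some $D_v$. It has no terminals, so by Lemma 9 it contains at least two vertices of $Y$. Let $v$ be the first vertex with $|D_v\cap Y|\ge2$, and put $S=\partial D_v$.

Each component of $D_v-v$ is a tripod or a single vertex of $X$. Call the latter vertices *loose*. Each component has $v$ as a terminal, and its other terminals lie in $S$. In particular, a loose vertex has degree at most three and all its neighbours lie in $S\cup\{v\}$.

By Lemma 10, different tripods use different pairs from $S$, so there are at most three tripods. If $v\in X$, there are at least two tripods and no loose vertices. If $v\in Y$, there is at least one tripod.

Whenever there are at least two tripods, $|S|=3$ and every vertex of $S$ is a terminal of one of them. By Lemma 9, $v$ then has no neighbour in $S$. In this situation write $S=\{a,b,c\}$, and let $y_c$ be the centre of the tripod with terminals $v,a,b$, if it exists. Define $y_a$ and $y_b$ similarly.

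Throughout, a member of $\mathcal F$ is written $A=N(Y')$. Each of the following five cases gives a contradiction.

**Case 1: $v\in X$, with two tripods.** Say the centres are $y_b,y_c$, so that $N(v)=\{y_b,y_c\}$. If their common terminal $a$ lay in $X$, then $v$ and $a$ would be ports of $y_b$ with $N(v)\subseteq N(a)$, contrary to Lemma 9. So $a\in Y$, and $N(y_b)\cap N(y_c)=\{v\}$.

Let $Q$ consist of $x=v$ and the other four ports. If $v\notin A$, then $Y'$ contains neither centre, so $A$ contains no leaf adjacent to either centre. This contradicts Lemma 8.

**Case 2: $v\in X$, with three tripods.** Take $P=N(v)=\{y_a,y_b,y_c\}$ and $Q=V$. Give $v$ weight $2$, weight the blocks $Q_a,Q_b,Q_c$ as above, and give all other elements weight zero. Then $K(B)=2w(B)-8$.

If $Y'$ contains a centre, the trace has weight at least $4$. Otherwise it is a union of blocks. So the negative traces are $\emptyset$, which is paid for by $Q$, and the single blocks, each with value $-4$.

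A single block $Q_a$ takes $2$ from each of $Q_a\cup N(y_b)$ and $Q_a\cup N(y_c)$, and symmetrically for the other blocks. The set $Q_a\cup N(y_c)$ has value at least $2$. It meets $Q_a$ and $Q_b$ and misses $Q_c$. So it can be charged a second time only as $Q_b\cup N(y_c)$. In that event it contains both blocks and has value $4$. No set is overcharged, and Lemma 6 applies.

**Case 3: $v\in Y$, with one tripod.** Let its centre be $y$ and its terminals be $v,a,b$, with respective ports $x,p_1,p_2$. By Lemma 9, $N(y)\cap N(v)=\{x\}$. Put $E=N(v)\setminus\{x\}$, so $|E|\ge2$.

The set $S\setminus\{a,b\}$ has at most one vertex; call it $c$ if it exists. Every element of $E$ is loose or equals $c$. Choose distinct $p_3,p_4\in E$ subject to these rules:

- If $c\in X$, include $c$.
- If $c\in Y$ and some loose vertex has neighbourhood $\{v,c\}$, include that vertex.
- If $c\in Y$ and there is no such vertex, include all loose vertices adjacent to $c$. There are at most two, since their neighbourhoods can only be $\{v,a,c\}$ and $\{v,b,c\}$.

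Put $Q=\{x,p_1,p_2,p_3,p_4\}$ and suppose $x\notin A$. Then $y,v\notin Y'$, so $A$ contains no leaf adjacent to $y$. Membership of $p_1,p_2$ in $A$ determines $Y'\cap\{a,b\}$. Under the second rule, $A\cap Q$ also determines whether $c\in Y'$. Under the other rules, every element of $E$ equal or adjacent to $c$ already lies in $Q$.

Thus $A\cap Q$ determines $A\cap(N(y)\cup N(v))$, contrary to Lemma 8.

**Case 4: $v\in Y$, with two tripods.** Take $P=\{v\}$, and let $Q$ consist of the two ports at $v$, with unit weights. The only negative trace is $\emptyset$, and $Q$ pays for it.

If $A$ misses $Q$, then $Y'$ contains neither $v$ nor a centre. Each $u\in S\cap Y$ has a port outside $V=N(v)$, and this port belongs to $A$ exactly when $u\in Y'$. So $A\setminus V$ determines $Y'\cap S$. All elements of $V\setminus Q$ are loose, so $A$ is determined. Lemma 6 applies.

**Case 5: $v\in Y$, with three tripods.** This extends Morris's configuration $\{123,145,246,356\}$ [10].

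Let $x_a,x_b,x_c$ be the ports of $y_a,y_b,y_c$ at $v$, and let $L=\{x_a,x_b,x_c\}$. Take
$$P=\{v,y_a,y_b,y_c\},\qquad Q=L\cup Q_a\cup Q_b\cup Q_c.$$
Give each element of $L$ weight $2$. Then $K(B)=2w(B)-12$.

If $v\in Y'$, the trace has weight at least $6$. If $Y'$ contains two centres, it has weight at least $8$. So for a negative trace, $v\notin Y'$ and $Y'$ contains at most one centre, which is identified by $A\cap L$.

Each $u\in S\cap Y$ then has a port whose centre is not in $Y'$, and this port shows whether $u\in Y'$. All neighbours of elements of $V\setminus Q$ lie in $P\cup S$. Hence condition 1 holds.

If $Y'$ misses $P$, the trace is a union of blocks. If $Y'\cap P=\{y_c\}$, the trace contains $x_c$, meets both $Q_a$ and $Q_b$, and either contains or misses $Q_c$. If this trace is negative, it therefore has the form $\{x_c\}\cup H$, where $H\subseteq Q_a\cup Q_b$ meets both blocks and $w(H)\in\{2,3\}$.

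Up to permuting $a,b,c$, the table lists all negative traces. An admissible family containing one of them also contains its partners.

| Negative trace | Value | Partners | Their total value |
|---|---|---|---|
| $\emptyset$ | $-12$ | $Q$ | $12$ |
| $Q_a$ | $-8$ | $Q_a\cup L$ and $(N(y_b)\cup N(y_c))\cap Q$ | at least $4+4$ |
| $Q_a\cup Q_b$ | $-4$ | $Q_a\cup Q_b\cup L$ | $8$ |
| $\{x_c\}\cup H$ | at least $-4$ | $H\cup L$ | at least $4$ |

All partners are distinct. Those containing $L$ are distinguished by their parts outside $L$. Each remaining partner is identified by the one element of $L$ that it misses. Hence condition 2 holds, and Lemma 6 applies.

This completes the proof of Theorem 3. ∎

## 4. Regular graphs

*Proof of Theorem 4.* One direction is immediate. For the other, let $\mathcal F$ be a counterexample to Frankl's conjecture with universe $[n]$. We may assume $\emptyset\in\mathcal F$. Put $m=|\mathcal F|$.

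Let $r\ge n$ be large, and set
$$q=2mr,\qquad s=n(r+1),\qquad X=\mathbb Z_q\times[n].$$
View a subset of $X$ as a cyclic sequence of $q$ *rows*, each a subset of $[n]$. Then $\mathcal F^q$ is the family of sets all of whose rows lie in $\mathcal F$. We use two kinds of $s$-subsets of $X$.

- A *main set* is any member of $\mathcal F^q$ of size $s$.
- For $i\in\mathbb Z_q$ and $x\in[n]$, the *correcting set* $C_{i,x}$ has rows $i+1,\dots,i+r$ full, the next $n$ rows equal to $\{x\}$, and all other rows empty.

**Equalising the degrees.** The number $d_x$ of main sets containing $(i,x)$ does not depend on $i$. Put $d=\max_x d_x$ and $\mu_x=d-d_x$. Let $Y$ consist of $n$ copies of each main set and $\mu_x$ copies of each $C_{i,x}$.

In the incidence graph between $X$ and $Y$, every vertex of $Y$ has degree $s$. The vertex $(i,x)$ has degree
$$nd_x+n\mu_x+r\sum_z\mu_z=nd+r\sum_z\mu_z=:\Delta,$$
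which is independent of $i$ and $x$.

Let $\mathcal F'$ be the family of unions of sets in $Y$. We claim that $\mathcal F'$ and $\mathcal F^q$ differ in only $o(m^q)$ members as $r\to\infty$.

**Almost all members of $\mathcal F^q$ lie in $\mathcal F'$.** By the law of large numbers, in all but $o(m^q)$ members $B$ of $\mathcal F^q$, every member of $\mathcal F$ occurs as a row at least $r+1$ times. Fix such a $B$.

Any $r+1$ full rows form a main set. For $\emptyset\ne A\ne[n]$, any $n$ rows equal to $A$, together with $r+1-|A|$ full rows, also form a main set. These main sets cover $B$, so $B\in\mathcal F'$.

**Few other sets lie in $\mathcal F'$.** A set $B\in\mathcal F'\setminus\mathcal F^q$ contains a correcting set, so it has $r$ consecutive full rows. It has at most $q/r=2m$ maximal runs of at least $r$ full rows. Every row of $B$ that is not in $\mathcal F$ is among the $n$ rows following one of these runs. So there are at most $2mn$ such rows, and
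$$|\mathcal F'\setminus\mathcal F^q|\le q\,(q2^n)^{2mn}\,m^{q-r}=o(m^q).$$

This proves the claim. The proportion of members of $\mathcal F'$ containing $(i,x)$ therefore tends, uniformly in $i$, to the proportion of members of $\mathcal F$ containing $x$. That proportion is less than $1/2$. So for large $r$, no vertex of $X$ is rare.

Finally, replace each vertex of $X$ by $\Delta$ twins and each vertex of $Y$ by $s$ twins. This does not affect rarity, and the resulting graph is $s\Delta$-regular. It is a regular bipartite counterexample. ∎
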